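\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{defin}[tm]{Definition}
\newtheorem{pp}[tm]{Proposition}
\newtheorem{rem}[tm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ur}{\Q_2^{\mathrm{ur}}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Kl}{Kl}

\title{Fermat-type equations of signature $(13,13,p)$ beyond the first case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C\ge 2$ be an integer with no prime factor congruent to $1$ modulo $13$. We prove that $x^{13}+y^{13}=Cz^p$ has only trivial primitive solutions when the prime $p$ is large. If $C$ has a prime factor at most $13$, the bound on $p$ is absolute. This removes the hypothesis $13\nmid z$ from a theorem of Dieulefait and Freitas and keeps its uniformity in $C$. We use Frey curves over $\Q(\zeta_{13})^+$ and show, by a descent on units, that they are congruent to curves with complex multiplication. We then exclude these congruences by a theorem on Cartan images over $\Q(\zeta_{13})^+$, which may have other uses.
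\end{abstract}

\section{Introduction}

The modular method, which comes from Wiles' proof of Fermat's Last Theorem, is the main tool for generalized Fermat equations with a varying exponent. It usually stops when a trivial solution has a non-singular Frey curve, because the newform of that curve survives every comparison of traces. This paper deals with that obstruction for the equations
\begin{equation}\label{main}
x^{13}+y^{13}=Cz^p .
\end{equation}

\begin{defin}
A positive integer is admissible if none of its prime factors is congruent to $1$ modulo $13$. An integer solution $(a,b,c)$ is primitive if $\gcd(a,b)=1$, and trivial if $|ab|\le1$. It belongs to the first case if $13\nmid c$, and to the second case if $13\mid c$.
\end{defin}

Dieulefait and Freitas \cite{DF} (see also \cite{FS2}) proved that for $p>4992539$, $d\in\{3,5,7,11\}$ and admissible $\gamma$, equation (\ref{main}) with $C=d\gamma$ has no non-trivial primitive solution in the first case. They also solved $x^{26}+y^{26}=10\gamma z^p$ for the same $p$. Their bound is independent of $\gamma$, and the second case is obstructed by the solution $(1,-1,0)$.

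Later work reaches the second case through Frey curves whose level involves $C$. The equation with $C=3$ is solved for all exponents in \cite{BCDF,BCDDF}, and the second case with $C=1$ in \cite{BDF}. For signature $(r,r,p)$ there are results for a positive density of exponents \cite{FN} and results conditional on a Frey--Mazur conjecture \cite{KMO}. Recently Freitas \cite{F2} treated, for every prime $r\ge11$, infinitely many coefficients. These are prime to $3r$ and divisible by all the primes of a certain finite set, and his bound on $p$ depends on $C$.

We argue as follows. We attach to a solution two Frey curves over $K=\Q(\zeta_{13})^+$ whose lowered levels do not involve $C$. Curves of this kind appear in \cite{DF5,F1}. Instead of computing Hilbert newforms over $K$, we show by a descent on units that the first curve is congruent to a curve with $j=1728$, and we transfer this to the second curve using supersingular primes. The second curve then gives a $K$-point on a Cartan modular curve. We compare this point with one of its Galois conjugates at a prime where both are close to cusps, and reach a contradiction. Our result is the following.

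\begin{tm}\label{grande}
There is an absolute constant $p_0$ such that, for every prime $p>p_0$ and every admissible $\gamma$:
\begin{itemize}
\item[(I)] if $d\in\{2,3,5,7,11,13\}$, all primitive solutions of $x^{13}+y^{13}=d\gamma z^p$ are trivial;
\item[(II)] all primitive solutions of $x^{26}+y^{26}=\gamma z^p$ are trivial.
\end{itemize}
Moreover:
\begin{itemize}
\item[(III)] for every admissible $C\ge2$ there is a constant $p_0(C)$ such that all primitive solutions of (\ref{main}) with prime exponent $p>p_0(C)$ are trivial.
\end{itemize}
\end{tm}

The constants are effective, but we have not computed them, so in the first case the explicit bound of \cite{DF} is not superseded. We do not solve (\ref{main}) for $C=1$; see Remark \ref{left}.

Parts (I) and (II) are proved first, and (III) is deduced with a third Frey curve. The treatment of Cartan images descends from the work of Mazur \cite{Ma}, Darmon--Merel \cite{DM} and Ellenberg \cite{El}. Descent by square roots of units is used in \cite{FKS}, and the passage from Frey curves to Thue equations in \cite{BD}.

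\section{Reducing the equation to three cases}

Let $\zeta$ be a primitive $13$-th root of unity and put $L=\Q(\zeta)$, $K=\Q(\zeta)^+$, $k=\Q(\sqrt{13})$. These fields have class number one, and $2$ is inert in them. Write
$$\omega_j=\zeta^j+\zeta^{-j},\qquad \tau=\omega_1+\omega_3+\omega_4,\qquad \varepsilon=\tau+2 .$$
Then $\tau^2+\tau=3$ and $\varepsilon$ is a fundamental unit of $k$. Let $\fP$ be the prime of $K$ above $13$. Let $\sigma$ be the automorphism $\zeta\mapsto\zeta^3$, which generates $\mathrm{Gal}(K/k)$.

Throughout, $(a,b,c)$ is a non-trivial primitive solution of (\ref{main}) with $C$ admissible. We have
$$a^{13}+b^{13}=(a+b)f_1\cdots f_6,\qquad f_j=a^2+\omega_jab+b^2 .$$

\begin{pp}\label{factors}
(a) Away from $\fP$, the elements $a+b,f_1,\dots,f_6$ are pairwise coprime. Also $v_\fP(f_j)$ is $1$ if $13\mid a+b$, and $0$ otherwise.

(b) Each $f_j$ has a prime factor $\fq\ne\fP$. Every such $\fq$ lies above a prime congruent to $1$ modulo $13$, and $p\mid v_\fq(f_j)$.

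(c) Every prime factor of $C$ divides $a+b$, and $v_q(a+b)\equiv v_q(C)\pmod p$ for all primes $q\neq13$.
\end{pp}
\begin{proof}
Part (a) is in \cite[\S2]{DF}, where it is also shown that a prime $q\not\equiv1\pmod{13}$ dividing $a^{13}+b^{13}$ divides $a+b$. This gives everything but the existence of $\fq$. That follows because the norm of $f_j$ exceeds $\frac12\max(|a|,|b|)^{12}>13$.
\end{proof}

The next statement collects known results on the Frey curve $D_{a,b}/k$ of \cite{DF}.

\begin{pp}\label{known}
Let $p>30$. If one of $3,5,7,11,13$ divides $a+b$, then $4\mid a+b$.
\end{pp}
\begin{proof}
By \cite[Proposition 9]{BCDF}, $\bar\rho_{D_{a,b},p}\cong\bar\rho_{Z,p}$ for some $Z\in\{D_{1,-1},D_{1,0},D_{1,1}\}$. If $\ell\in\{3,5,7,11\}$ divides $a+b$, then $D_{a,b}$ and $D_{1,-1}$ have the same reduction above $\ell$, and the traces in \cite[Table 1]{DF} force $Z=D_{1,-1}$. If $13\mid a+b$, inertia at $13$ forces the same. Finally, $Z=D_{1,-1}$ implies $4\mid a+b$, by the local argument at $2$ in the proof of \cite[Theorem 7(B)]{BCDF}. For the last two steps see also the proof of \cite[Theorem 3.3]{BDF}.
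\end{proof}

Most of the paper is devoted to the following theorem.

\begin{tm}\label{three}
There is an absolute constant $p_0$ such that $p\le p_0$ in each of these cases:
\begin{itemize}
\item[(i)] $ab$ is odd and $13\mid a+b$;
\item[(ii)] $ab$ is odd and $13\nmid a+b$;
\item[(iii)] $ab$ is an even square and $13\nmid a+b$.
\end{itemize}
\end{tm}

This implies parts (I) and (II) of Theorem \ref{grande}. In (I) we have $d\mid a+b$, so $ab$ is odd by Proposition \ref{known}. In (II) take $(a,b)=(x^2,y^2)$. If $ab$ is even, then $13\nmid a+b$ by Proposition \ref{known}, and we are in case (iii).

\section{The Frey curves}

For $m,A\in K$ put $B=m^2-A$ and $\eta=-B/A$, and consider
$$E(m,A):\ y^2=x^3+2mx^2+Ax .$$
We have $1-\eta=m^2/A$ and
$$\Delta=64A^2B,\qquad c_4=16(A+4B),\qquad j=64(4\eta-1)^3/\eta .$$
The invariant $\eta$ is a coordinate on $X_0(2)$. At an odd prime, the reduction is potentially good exactly when $\eta$ is a unit. Twisting by $t$ replaces $(m,A)$ by $(tm,t^2A)$. The $2$-isogeny with kernel $(0,0)$ replaces $(m,A,B)$ by $(-2m,4B,4A)$. Over a finite field of odd characteristic,
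\begin{equation}\label{mod4}
4\nmid\#E(m,A)\iff A\text{ and }B\text{ are both non-squares}.
\end{equation}

Let $j\in\{2,3\}$. We define $E_j=E(m,A)$ as follows. Put $(m,e)=(a+b,2)$ in case (i) and $(m,e)=(a-b,-2)$ in case (ii). Then $f_i=m^2+(\omega_i-e)ab$, and we take
$$A=\frac{\omega_j-e}{\omega_j-\omega_1}f_1,\qquad B=\frac{\omega_1-e}{\omega_1-\omega_j}f_j .$$
In case (iii) we take $m=\sqrt{ab}$, $A=f_1/(\omega_1-\omega_j)$ and $B=f_j/(\omega_j-\omega_1)$. In all three cases $m$ is even, and $A,B$ are units at $2$.

For part (III), when $a+b$ is prime to $26$ and $C\ge2$, we also use the curve $W=E(m,A)$ with
$$m=a-b,\qquad A=\frac{\omega_1+2}{\omega_1-2}(a+b)^2,\qquad B=\frac{4f_1}{2-\omega_1}.$$

\begin{pp}\label{frey}
The curves $E_2,E_3,W$ have potentially good reduction at $2$ and $\fP$, and $v_\fP(A)=v_\fP(B)$ is odd. At any other prime $\fq$ the models are minimal and semistable. There $p\mid v_\fq(\Delta(E_j))$ and $v_\fq(\Delta(W))\equiv4v_\fq(C)\pmod p$.
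\end{pp}
\begin{proof}
The elements $\omega_j-\omega_1$ and $\omega_i-2$ generate $\fP$, and $\omega_i+2$ is a unit. Now apply Proposition \ref{factors} to the formulas above, noting that $v_2(\eta)$ is $0$ or $2$.
\end{proof}

We shall need to compute with square classes at $2$. Let $\ur$ be the maximal unramified extension of $\Q_2$, let $\varphi$ be its Frobenius, and denote reduction modulo $2$ by a bar. For a unit $u$ put
$$\delta(u)=\frac{\varphi(u)-u^2}{2u^2}\bmod 2\ \in\overline{\F}_2 .$$
This is a homomorphism whose kernel is the group of squares, and $\delta(1+2t)=\bar t^{\,2}$. We extend it by $\delta(4)=0$. If $u,u'$ are units and $u+u'$ is a square, then $\varphi(u+u')\equiv(u+u')^2\pmod4$, that is,
\begin{equation}\label{add}
\bar u^2\delta(u)+\bar u'^{\,2}\delta(u')=\bar u\bar u' .
\end{equation}

The elements $\omega_1,\dots,\omega_6$ form a basis of $\OO_K/2=\F_{64}$, with $\omega_i\omega_j=\omega_{i+j}+\omega_{i-j}$. We abbreviate $\omega_2+\omega_5$ to $[25]$, and so on. Thus $1=[123456]$, the element $\bar\tau=[134]$ generates $\F_4$, and the trace to $\F_2$ is the parity of the number of indices. Since $\omega_j\pm2$ is a square in $L$ and $\varphi(\omega_1)=\omega_1^2-2$, we have
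$$\delta(\omega_j\pm2)=0,\qquad \delta(\omega_1)=\frac1{\omega_2}=[146],\qquad\delta(1+\omega_1)=\frac1{1+\omega_1}=[25].$$
Now $\omega_1-\omega_2=(2-\omega_1)(1+\omega_1)$ and $\omega_1-\omega_3=(2-\omega_2)\omega_1$. Modulo $4$ we have $f_1\equiv\pm(\omega_1-e)$ in cases (i) and (ii), and $f_1\equiv1$ in case (iii). Hence $E_j$ satisfies
\begin{equation}\label{alpha}
\bar\eta=1,\qquad\delta(A)\in\alpha_j+\F_2,\qquad\text{where }\alpha_2=[25],\ \alpha_3=[146].
\end{equation}

Let $U$ be the group of elements of $K^*$ with even valuation at every prime other than $\fP$. Number the real embeddings of $K$ so that $\iota_j(\omega_j)=2\cos(2\pi/13)$, and put $\sg(u)=\sum_{\iota_j(u)<0}\omega_j\in\F_{64}$.

\begin{lemma}\label{units}
A unit $u\in\OO_K^*$ with $\delta(u)=0$ is a square. For all $u\in U$,
$$\sg(u)=\delta(u)+\Tr\delta(u)+v_\fP(u).$$
\end{lemma}
\begin{proof}
Both $\delta$ and $\sg$ are Galois equivariant. The equivariant linear map $[1]\mapsto[146]$ is an involution of $\F_{64}$, so $\delta$ maps $\OO_K^*/\OO_K^{*2}$ onto $\F_{64}$. Both groups have order $64$, which proves the first claim. It follows that $U$ is generated, modulo squares, by the $\omega_j$ and the totally positive element $2-\omega_1$. The formula holds for these generators, since $\sg(\omega_1)=[235]$ and $\delta(2-\omega_1)=1$.
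\end{proof}

\section{The Galois representations of the Frey curves}

\subsection{Lowering the level}

For an elliptic curve $E/K$ let $M(E)$ be the field generated over $\ur$ by the $x$-coordinates of $E[3]$. It is unchanged by quadratic twists and $2$-isogenies.

\begin{pp}\label{lower}
Let $E$ be $E_2$ or $E_3$. If $p$ exceeds an absolute constant, then $\bar\rho_{E,p}\cong\bar\rho_{E',p}$ for a curve $E'=E(m',A')$ in a fixed finite set, and:
\begin{itemize}
\item[(a)] $E'$ has good reduction outside $2\fP$, and $v_\fP(A')=v_\fP(B')$ is odd;
\item[(b)] $M(E')=M(E)$;
\item[(c)] if $E'$ has good reduction at $\fq\nmid26$ and $p>4N\fq$, then so does $E$, and the reductions have the same number of points.
\end{itemize}
The same holds for $W$, except that the constant and the finite set depend on $C$, and $E'$ has multiplicative reduction at every prime dividing $C$.
\end{pp}
\begin{proof}
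Elliptic curves over a real abelian field unramified at $3$, $5$ and $7$ are modular \cite{Y}. For $p$ large in terms of $K$ only, $\bar\rho_{E,p}$ is irreducible whenever $E$ is semistable above $p$ \cite[Theorem 6]{FS1}. Level lowering \cite[Theorem 7]{FS1} removes the multiplicative primes with $p\mid v_\fq(\Delta)$. So $\bar\rho_{E,p}$ arises from a Hilbert newform $g$ of parallel weight $2$ and level $2^s\fP^2$ with $s\le8$. For $W$, the level is multiplied by the primes dividing $C$. There are finitely many such $g$.

At $\fq\nmid26p$ outside the level, $a_\fq(g)$ is congruent modulo a prime above $p$ to $a_\fq(E)$ or to $\pm(N\fq+1)$. These are even integers bounded in terms of $\fq$. So for large $p$ all these $a_\fq(g)$ are even integers.

A rational newform with a discrete series component at a finite prime comes from an elliptic curve $E'$ (Blasius and Hida, see \cite[Theorem 8]{FS1}). For $W$ there is a Steinberg prime. For $E_j$, Lemma \ref{kummer} below shows that inertia at $2$ acts through the quaternion group, so $g$ is supercuspidal at $2$. As its traces are even, $E'$ has a point of order $2$. Hasse's bound gives (c).

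Inertia at $2$ and at $\fP$ has image of order prime to $p$, so for large $p$ the curve $E'$ has potentially good reduction there. At $\fP$ the order is $4$ exactly when $v_\fP(A')$ is odd, which gives (a). At $2$ we have $\ur(E[3])=\ur(E[p])$, and likewise for $E'$ \cite[\S2]{ST}. In this field $M(E)$ is the subfield fixed by the elements of order at most $2$, which gives (b).
\end{proof}

\subsection{Inertia at 2}

The resolvent cubic of the $3$-division polynomial has roots $(c_4-12\Delta^{1/3})/36$. For $E(m,A)$ these are $\frac49A(1-\theta)(1+2\theta)^2$ with $\theta^3=\eta$. So, when $v_2(\eta)\ge0$,
\begin{equation}\label{field}
M(E)=\ur\Big(\theta,\sqrt{A(1-\theta)}\ :\ \theta^3=\eta\Big).
\end{equation}
The product of the three radicands is the square $A^2m^2$. When $M(E)$ is generated by square roots of units of $\ur$, let $V(E)\subset\overline{\F}_2$ be the image under $\delta$ of its Kummer group.

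\begin{lemma}\label{kummer}
Suppose that $A$ and $B$ are units at $2$, and put $\beta=\delta(A)/\bar\eta$. Then $\delta(B)=(1+\beta)/\bar\eta$, and $V(E)$ consists of $0$ and the roots of
$$X^3+\beta(1+\beta)X+(1+\beta)^3/\bar\eta+\bar\eta\beta^3 .$$
In particular $V(E_j)=\{0,\,1,\,\alpha_j+\bar\tau,\,\alpha_j+\bar\tau+1\}$ has four elements and is not an $\F_4$-vector space.
\end{lemma}
\begin{proof}
The value of $\delta(B)$ comes from (\ref{add}). We have $\delta(\theta)=\delta(\eta)=1+\delta(A)+\delta(B)$. For $\bar\theta\ne1$, applying (\ref{add}) to $\theta$ and $1-\theta$ gives
$$\delta\big(A(1-\theta)\big)=(1+\beta)\bar\theta^{-1}+\bar\eta\beta\,\bar\theta^{-2}.$$
This covers at least two values of $\theta$. The three right-hand sides add up to $0$, so together with $0$ they form $V(E)$. They are the roots of the stated cubic. The last claim follows from (\ref{alpha}), as $\alpha_j\notin\F_4$.
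\end{proof}

\begin{pp}\label{two}
Suppose that $E'=E(m',A')$ satisfies $M(E')=M(E_2)$. Then $v_2(\eta')=0$, the valuation $v_2(A')$ is even, and one of the following holds:
\begin{itemize}
\item[(1)] $\bar\eta'=1$ and $\{\delta(A'),\delta(B')\}=\alpha_2+\F_2$;
\item[(2)] $\{\delta(A'),\delta(B')\}=\{[2346],[1345]\}$.
\end{itemize}
\end{pp}
\begin{proof}
Using the $2$-isogeny, assume $v_2(\eta')\ge0$. As $M(E')$ has degree $4$, we have $\theta\in\ur$. If $v_2(\eta')>0$, then $8\mid\eta'$, so $A'=m'^2/(1-\eta')$ is a square in $\ur$. Then $V(E')=\F_4\,\overline{(\theta/2)}^{\,2}$, contrary to Lemma \ref{kummer}. So $\eta'$ is a unit. Some $1-\theta$ is then a unit, hence $v_2(A')$ is even, and we may twist to make it $0$.

Now compare the cubics of Lemma \ref{kummer} for $E'$ and $E_2$, writing $\alpha=\alpha_2$. The linear terms give $\beta\in\alpha+\F_2$. The constant terms then give $\bar\eta'=1$ or $\bar\eta'=(1+\beta)^3/\beta^3$. In the second case $\delta(A')$ and $\delta(B')$ are, in some order, $(1+\alpha)^3/\alpha^2=\omega_2(1+\alpha)=[2346]$ and $\alpha^3/(1+\alpha)^2=\alpha/\omega_2=[1345]$.
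\end{proof}

If $\eta\ne1$, then $E(m,A)$ is a twist of $E(1,1/(1-\eta))$. Writing $k_2$ for the completion of $k$ at $2$, we obtain
\begin{equation}\label{galois}
\eta\in k\setminus\{1\}\ \Longrightarrow\ M(E)\text{ is Galois over }k_2 .
\end{equation}

\subsection{Cartan images}

Let $G=\mathrm{GL}_2(\F_p)$. Let $X(p)/\Q$ be the complete modular curve, not geometrically connected, of elliptic curves with a basis of the $p$-torsion. The group $G$ acts on it over $\Q$, and the quotient by the diagonal subgroup is $X_0(p^2)$.

Let $g$ be a classical newform of weight $2$, trivial character and level $p$ or $p^2$. Let $\xi_g$ be the pull-back of its differential to $X(p)$, and let $V_g$ be the span of the $G$-translates of $\xi_g$. By the theory of newforms, the space of differentials fixed by the centre of $G$ is the direct sum of the $V_g$. Each $V_g$ is irreducible of dimension $>1$, and it is the Steinberg representation exactly when $g$ has level $p$. We call $V_g$ the \emph{type} of $g$. The following is proved in Appendix A.

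\begin{tm}\label{nonvan}
Let $p$ be large. Every irreducible representation of $G$ of dimension $>1$ with trivial central character is the type of a newform $g$ such that $L(g,\chi,1)\neq0$ for all characters $\chi$ modulo $13$ of order $3$ or $6$.
\end{tm}

We need all the types because, on a non-split Cartan curve, one newform need not give a formal immersion at a prescribed cusp and prime.

\begin{tm}\label{cartan}
Let $p$ exceed an absolute constant. Let $E/K$ be an elliptic curve such that the image of $\bar\rho_{E,p}$ lies in the normalizer of a Cartan subgroup. Let $\fl$ lie above a prime $\ell\neq p$ that splits completely in $K$. If $v_\fl(j(E))$ and $v_\fl(\sigma j(E))$ are negative multiples of $p$, then they are equal.
\end{tm}
\begin{proof}
Suppose not. Let $R$ and $\sigma R$ be the $K$-points defined by $E$ and $\sigma E$ on $X=X(p)/N$, where $N$ is the normalizer. The argument is symmetric in these two points, so assume $|v_\fl(j(E))|<|v_\fl(\sigma j(E))|$. We work over $\overline{\Q}_\ell\cong\mathbb{C}$. There $E$ is a Tate curve with parameter $u_0^p$, and $\sigma E$ is one with parameter $u_1^p$, where $1\le v_\ell(u_0)<v_\ell(u_1)$.

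Each cusp of $X(p)$ has a parameter $u$ whose $p$-th power is the Tate parameter. Let $\infty$ be the cusp given by the basis $(\zeta_p,u)$. After conjugating $N$, the point $R$ lifts to the point $u=u_0$ near $\infty$. Call a differential \emph{integral} if its expansion $\sum b_nu^n\,du/u$ at every cusp has $\ell$-integral coefficients. This property is preserved by $G$. Let $b_1(\xi)$ denote the first coefficient at $\infty$. Since $X_0(p^2)$ has good reduction at $\ell$, the $q$-expansion principle shows that $\xi_g$ is integral, and $b_1(\xi_g)=1$.

\emph{Step 1. For some $g$ as in Theorem \ref{nonvan} there is an integral $N$-invariant $\xi\in V_g$ such that $b_1(\xi)$ is a unit.}

Suppose the Cartan subgroup is split, and take $g$ of level $p$. The translates of $\xi_g$ are indexed by the lines in the $p$-torsion. The line $\langle\zeta_p\rangle$ has $b_1=0$, and the line $\langle\zeta_p^iu\rangle$ has $b_1=\zeta_p^i$. Take for $\xi$ the sum over the two lines permuted by $N$. Then $b_1(\xi)$ is $\zeta_p^i$ or $\zeta_p^i+\zeta_p^{i'}$, which is a unit.

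Suppose it is non-split. The eigenvalues of Frobenius at $\fl$ on $E[p]$ lie in $\F_p$ and have ratio $\ell$. Hence $\ell\equiv\pm1\pmod p$, and so $\ell\nmid|G|$. The functional $b_1$ transforms under a unipotent subgroup of order $p$ by a non-trivial character $\psi$. Let $e_\psi$ be the corresponding idempotent, and let $e_N$ be the average over $N$. The two subgroups meet trivially, so the trace of $e_\psi e_N$ on the regular representation is
$$\sum_\Pi\dim\Pi\cdot\Tr(e_\psi e_N\mid\Pi)=\frac{|G|}{p|N|}=\frac{p-1}2 .$$
Therefore $\Tr(e_\psi e_N\mid\Pi)$ is an $\ell$-adic unit for some irreducible $\Pi$. This $\Pi$ has trivial central character and dimension $>1$. Take $g$ of type $\Pi$ and put $\xi=e_Ne_\psi\xi_g$. Since $e_\psi V_g$ is a line and $b_1\circ e_\psi=b_1$, we get $b_1(\xi)=\Tr(e_\psi e_N\mid\Pi)$.

\emph{Step 2.} Let $A_g$ be the abelian variety of $g$. By \cite[Theorem 1]{Sh}, the non-vanishing in Theorem \ref{nonvan} holds for all conjugates of $g$. By Kato's theorem \cite[Corollary 14.3]{Ka}, the $\chi$-part of $A_g(K)$ is then finite for $\chi$ of order $3$ or $6$. These are the characters of $\mathrm{Gal}(K/\Q)$ with $\chi(\sigma)\ne1$, so $(1-\sigma)A_g(K)$ is finite.

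Let $J$ be the Jacobian of $X$. The differential $\xi$ is a linear combination of pull-backs under homomorphisms $J\to A_g$ defined over $\Q$, namely those given by the correspondences $X\leftarrow X(p)\to X_0(p^2)$. So the $\ell$-adic logarithm on $J$ attached to $\xi$ vanishes on $R-\sigma R$. It also vanishes on differences of cusps, by the Manin--Drinfeld theorem. Integrating $\xi$ from the nearby cusps, we obtain
$$\sum_{n\ge1}\frac{b_n}nu_0^n=\sum_{n\ge1}\frac{b'_n}nu_1^n$$
with $b_n,b'_n$ integral and $b_1$ a unit. As $\ell$ is odd and $v_\ell(u_0)\ge1$, the left side has valuation $v_\ell(u_0)$. The right side has valuation at least $v_\ell(u_1)$, a contradiction.
\end{proof}

\section{Eliminating the newforms}

From now on $p$ is large. In the first two subsections this means larger than an absolute constant.

\subsection{Forms without complex multiplication}

\begin{pp}\label{cm2}
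The curve $E'$ attached to $E_2$ by Proposition \ref{lower} has $m'=0$.
\end{pp}
\begin{proof}
By Propositions \ref{lower} and \ref{two}, $\eta'$ is a unit of $\OO_K$, and $A',B'$ lie in $U$ and have odd valuation at $\fP$. We treat the two cases of Proposition \ref{two}, writing $\alpha=\alpha_2=[25]$.

\emph{Case (2).} We have $\delta(\omega_1\omega_5)=[15]$ and $\delta(\omega_2\omega_4)=[1345]$. By Lemma \ref{units}, up to order, signs and squares,
$$A'=(\omega_1-2)\omega_1\omega_5,\qquad B'=(\omega_1-2)\omega_2\omega_4 .$$
Let $\fl_1$ and $\fl_2$ be the primes above $5$ at which $\omega_1+\omega_5$ is $3$ and $4$ respectively. In their residue fields $\F_{25}$, the elements $\omega_j+2$, $\omega_1\omega_5$ and those of $\F_5$ are squares, while $\omega_j-2$ is not. The norms to $\F_5$ of $(\omega_1,\omega_2,\omega_4,1+\omega_1)$ are $(4,3,2,3)$ at $\fl_1$ and $(2,4,3,2)$ at $\fl_2$. So $A'$ and $B'$ are both non-squares at $\fl_1$, but not at $\fl_2$. By (\ref{mod4}) and Proposition \ref{lower}(c), the same is true of $A$ and $B$.

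If $5\mid a^2+b^2$, then $AB$ has the square class of $\omega_1\omega_2$ at $\fl_1$. This is a non-square, a contradiction. Otherwise $5\mid ab(a^2-b^2)$, and $f_j$ is congruent to an element of $\F_5^*$ times $1$ or $\omega_j\pm2$. Since $\omega_1-\omega_2$ is a square at both primes, each of $A,B$ has the same quadratic character at $\fl_1$ as at $\fl_2$. This is again a contradiction.

\emph{Case (1).} Using the $2$-isogeny, assume $\delta(A')=\alpha+1$, so that $\sg(A')=[25]$. Since $1-\eta'=m'^2/A'$ is divisible by $2$, it is divisible by $4$. So $\eta'$ is a square, by Lemma \ref{units}. Suppose $m'\ne0$. Then $\eta'=w^{2^n}$ with $n\ge1$, where neither $w$ nor $-w$ is a square. We have $\bar w=1$. Put $u_\pm=(1\pm w)/2$. These are units at $2$, because $\bar u_\mp^{\,2}=\delta(\pm w)\ne0$. In
$$m'^2/A'=4u_+u_-\prod_{i=1}^{n-1}(1+w^{2^i})$$
the factors are pairwise coprime away from $2$. Hence $u_\pm\in U$ and $\sg(u_+u_-)=[25]$. Since $u_++u_-=1$, the element $u_+$ can be negative only at $\iota_2$ and $\iota_5$. Also (\ref{add}) gives
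\begin{equation}\label{descent}
\delta(u_+)=\bar u_+\bar u_-+\bar u_-^{\,2}\,\delta(u_+u_-).
\end{equation}

Suppose $n\ge2$. Then $(1+w^2)/2=1-2u_+u_-$ is a totally positive element of $U$, so Lemma \ref{units} gives $\bar u_+\bar u_-=1$. Changing the sign of $w$ if necessary, $\bar u_-^{\,2}=\bar\tau$. As $\delta(u_+u_-)\in\alpha+\F_2$ and $\bar\tau\alpha=[13]$, equation (\ref{descent}) shows that $\sg(u_+)$ is $[13]$ or $[4]$ modulo $\F_2$. This is impossible.

Suppose $n=1$. Then $v_\fP(u_+u_-)$ is odd, and changing the sign of $w$ we may assume $w\equiv u_+\equiv1\pmod\fP$. A unit that is a square modulo $\fP$ has norm $1$. Thus $\sg(w)$ and $\sg(u_+)$ have trace $0$, so
$$\sg(w)=\delta(w)=\bar u_-^{\,2},\qquad\sg(u_+)=\delta(u_+)\in\{0,\alpha\}.$$
Equation (\ref{descent}) now reads $\delta(u_+)=\bar u_-+\alpha\bar u_-^{\,2}$. If $\delta(u_+)=0$, then $\bar u_-=[23456]$, whose trace is not $0$. If $\delta(u_+)=\alpha$, then $\bar u_-$ is $[36]$ or $[245]$, and only the first has trace $0$. So $\sg(w)=[16]$. But $w=2u_+-1$ is negative at $\iota_2$, a contradiction.
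\end{proof}

\begin{pp}\label{cm3}
The curve $E'$ attached to $E_3$ by Proposition \ref{lower} has $m'=0$.
\end{pp}
\begin{proof}
Let $q>3$ be a prime with $q\equiv3\pmod{52}$ and $4q^3<p$, and let $\fq\mid q$. The residue field is $\F_{q^3}$, with Frobenius $\sigma$. Supersingular points of $X_0(2)$ are defined over $\F_{q^2}$. So a curve $E(m,A)$ that is supersingular at $\fq$ has $\eta\in\F_q$ modulo $\fq$. By Proposition \ref{cm2} we have $a_\fq(E_2)=0$, so this applies to $E_2$.

We claim that $q\mid m$. If not, the coefficient $A=m^2/(1-\eta)$ of $E_2$ lies in $\F_q^*$ modulo $\fq$. The elements $1,\omega_1,\omega_2$ are a basis of $\F_{q^3}$ over $\F_q$. In case (iii) this contradicts $A(\omega_1-\omega_2)=f_1$. In cases (i) and (ii), the polynomial
$$(Y-e)\big(m^2+(X-e)ab\big)-A(Y-X)\in\F_q[X,Y]$$
is non-zero, since at $X=e$ it equals $B(Y-e)$. It vanishes at $(\omega_1,\omega_2)$, as does $(Y+1)(X-\tau)-1$, so these two polynomials are proportional. The first vanishes at $(e,e)$. The second takes there the value $5-3\tau$ or $1+\tau$, of norm $13$ or $-3$. This proves the claim.

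Hence $E_3$ reduces to $y^2=x^3+Ax$ at $\fq$, and $E'$ is supersingular at $\fq$. So $\sigma\eta'\equiv\eta'\pmod\fq$. For each of the finitely many $E'$ with $\eta'\notin k$ we can fix a $q$ for which this fails. Thus $\eta'\in k$ when $p$ is large.

If $\eta'\ne1$, then by (\ref{galois}) the group $V(E')=V(E_3)$ is stable under $x\mapsto x^4$. But $\alpha_3^4+\alpha_3=[1236]\notin\F_2$. So $\eta'=1$.
\end{proof}

\subsection{Forms with complex multiplication}

\begin{proof}[Proof of Theorem \ref{three}]
By Proposition \ref{cm3}, $\bar\rho_{E_3,p}\cong\bar\rho_{E',p}$ with $j(E')=1728$. So the image lies in the normalizer of the Cartan subgroup $(\Z[i]/p)^*$.

Let $\fl\ne\fP$ be a prime factor of $f_3$. It lies above a prime $\ell\equiv1\pmod{13}$, and $E_3$ has multiplicative reduction at $\fl$. If $\ell=p$, then $E'$ is ordinary at $\fl$, and the unramified quotients of the $p$-torsion give $a_\fl(E')\equiv\pm1\pmod p$. This is impossible, because $a_\fl(E')$ is even and $|a_\fl(E')|\le2\sqrt p$. So $\ell\neq p$.

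Up to units at $\fl$, the discriminant of $E_3$ is $f_1^2f_3$ and that of $\sigma E_3$ is $f_3^2f_4$. Hence
$$v_\fl(j(E_3))=-v_\fl(f_3),\qquad v_\fl(\sigma j(E_3))=-2v_\fl(f_3).$$
This contradicts Theorem \ref{cartan}.
\end{proof}

\subsection{The remaining coefficients}

\begin{proof}[Proof of Theorem \ref{grande}(III)]
Let $p$ be large in terms of $C$. By Theorem \ref{three} and Proposition \ref{known}, $ab$ is even and $a+b$ is prime to $2\cdot3\cdot13$. Hence so is $C$. Let $W'=E(m',A')$ be the curve attached to $W$ by Proposition \ref{lower}.

The coefficient $A$ of $W$ is a square in $L$. By (\ref{mod4}), Proposition \ref{lower}(c) and Chebotarev's theorem, so is one of $A',B'$, say $A'$. It is not a square in $K$, as $v_\fP(A')$ is odd. Put
$$\lambda=\frac{m'+\sqrt{A'}}{m'-\sqrt{A'}},\qquad\text{so that}\quad N_{L/K}(\lambda)=1,\quad\eta'=\frac{-4\lambda}{(1-\lambda)^2}.$$
This is a Legendre parameter of the curve $2$-isogenous to $W'$. Modulo an odd prime of $L$ it is $0$, $1$ or $\infty$ exactly when that prime divides $C$.

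At the primes fixed by complex conjugation, $\lambda$ is a unit. The other primes dividing $C$ lie above primes congruent to $3$ or $9$ modulo $13$, so they are fixed by $\sigma$. Thus $\sigma\lambda/\lambda$ is a unit of absolute value $1$ in every embedding, hence a root of unity. Its norm to the quartic field $L^\sigma$ is $1$, so it is a power of $\zeta$. Therefore $\lambda=\zeta^n\mu$ with $\mu\in L^\sigma$.

\emph{Step 1: $13\nmid n$.} The curve $W$ has $\eta=4\nu$, where $\nu$ is a unit at $2$ with $\bar\nu=1/\omega_1$ and $\delta(\nu)=\delta(f_1)\in\{0,\omega_2\}$. Let $\varpi^3=2$. By (\ref{field}), $M(W)$ is generated over $\ur(\varpi)$ by the square roots of the three elements $1-\varpi^2\nu^{1/3}$. Write $\nu^{1/3}=y^2(1+2t)$ and $y\equiv z^2\pmod2$. Modulo $\varpi^6$,
$$1-\varpi^2\nu^{1/3}\equiv(1-\varpi y)^2(1+\varpi^2z)^2(1+\varpi^5\kappa),\qquad\kappa=z+y^2(1+t).$$
The residue $\bar\kappa$ determines this square class and is determined by it. Its three values differ by cube roots of unity.

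If $13\mid n$, then $\eta'\in k$, and $\eta'\ne1$ because $\varpi\in M(W')$. So (\ref{galois}) forces $\bar\kappa^3\in\F_4$. But
$$\omega_4\,\bar\kappa^{12}=\big(1+\omega_1+\delta(\nu)^2\big)^3\in\{[1456],[26]\},$$
whereas $\omega_4\F_4=\{0,[4],[136],[1346]\}$. So $13\nmid n$.

\emph{Step 2: the primes above $3$.} At these primes $\mu\equiv\pm1$, so $\lambda\not\equiv-1$ and $W'$ is ordinary. Then $W$ is ordinary too, so $3\nmid a-b$, and thus $3\mid ab$. The Legendre parameter $-(a\zeta+b)/(a+b\zeta)$ attached to $W$ therefore reduces to $-\zeta^{\pm1}$.

Over $\F_{27}$, a twist of the Legendre curve with parameter $s$ has order $4$ modulo $8$ exactly when $s$ and $1-s$ are non-squares. The norm of $1+\zeta$ to $L^\sigma$ is $2+\tau$, so $1+\zeta^{\pm1}$ is a non-square exactly at the primes dividing $\tau$. Hence $W$, and so $W'$, has order $4$ modulo $8$ at some prime above $3$.

This property and the set of bad primes are preserved by Galois conjugation, and we need no further comparison with $W$. So we may assume $\lambda=\zeta\mu$. At the prime just found, $\lambda$ is a non-square, so $\mu\equiv-1$, and then $1+\zeta$ is a non-square. We conclude that $\mu\equiv-1\pmod\tau$.

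\emph{Step 3: a Thue equation.} We claim that $\lambda\not\equiv1$ modulo every prime $\mathfrak Q\nmid13$. Otherwise either $\mathfrak Q$ is fixed by $\sigma$, or it lies above a prime $q\mid C$ with $q\equiv-1,\pm5\pmod{13}$. In the latter case $\lambda$ is a unit at all the primes above $q$, so it is $1$ modulo all of them. Either way $\zeta^2=\sigma\lambda/\lambda\equiv1\pmod{\mathfrak Q}$, which is absurd. Above $13$ we have $\lambda^2\equiv N_{L/K}(\lambda)=1$ and $\lambda\not\equiv1$, so $\mu\equiv-1$.

Let $\vartheta=\varepsilon(\zeta+\zeta^3+\zeta^9)-1-\tau$, with complex conjugate $\vartheta'$. They are the roots of $Q(X,1)$, where
$$Q(x,y)=x^2+(\tau-1)xy+3y^2 ,$$
and $\vartheta-\vartheta'$ generates the prime of $L^\sigma$ above $13$. The map
$$T(s)=\frac{\vartheta+\vartheta's}{1+s}=\frac{1-\tau}2+\frac{\vartheta-\vartheta'}2\cdot\frac{1-s}{1+s}$$
sends $\zeta$ to $\omega_1+\omega_5$. So it sends $\zeta,\zeta^3,\zeta^9$ to the roots of $S(X,1)$, where
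$$S(x,y)=x^3+x^2y-4xy^2+y^3 .$$

Write $T(1/\mu)=x/y$ with $x,y\in\OO_k$ coprime. By the claim, $S(x,y)$ is a unit outside $13$. Modulo $\sqrt{13}$ the only root of $S(X,1)$ is $4\equiv(1-\tau)/2$, and $x/y$ avoids it because $\mu\equiv-1$. So $S(x,y)$ is a unit. Above $3$, the point $x/y$ reduces to $\infty$ if $\mu\equiv-1$ and to $\tau-1$ if $\mu\equiv1$. By Step 2, $x+y$ is prime to $3$.

By Lemma \ref{thue} in Appendix B, $Q(x,y)$ is a unit times one of
$$1,\ 3,\ 3+\tau,\ 36-17\tau,\ 72-19\tau,\ 19+4\tau,\ 33+3\tau,\ 115+41\tau,\ 96+41\tau .$$
Let $q$ be a prime factor of $C$. By the claim, $\mu$ is $0$ or $\infty$ modulo every prime above $q$. So $q$ divides $Q(x,y)$ in $\OO_k$. The list gives $q=3$, a contradiction.
\end{proof}

\begin{rem}\label{left}
One expects a single bound $p_0$ to work for all admissible $C$, including $C=1$. What remains is the case where $ab$ is even and $a+b$ has no prime factor below $17$. There the obstruction is the solution $(1,0,1)$, and we know no Frey elliptic curve with complex multiplication at it unless $\pm ab$ is a square.
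\end{rem}

\section{Appendix}

\subsection{A: Non-vanishing of twisted $L$-values}

We prove Theorem \ref{nonvan}. Moments over the whole space of newforms are treated in \cite{Du,El}, and Petersson formulas with prescribed local components in \cite{Hu}. In this subsection $a,b,c,d,m,n$ are summation variables, $\e(x)=e^{2\pi ix}$, and $\Kl$ is the classical Kloosterman sum. All estimates are uniform in the type.

Let $\chi$ and $\chi_2$ be characters modulo $13$ of orders $3$ and $2$, and put $\chi'=\chi\chi_2$. As $g$ has real coefficients, it suffices to find $g$ of the given type with $P(g)=L(g,\chi,1)L(g,\chi',1)\ne0$. We shall show that, with the Petersson weights $w_g$,
\begin{equation}\label{moment}
\sum_gw_gP(g)=L(1,\bar\chi')+e_1L(1,\chi_2)+e_2L(1,\chi')+o(1),
\end{equation}
where $e_1,e_2$ lie in a fixed finite set of algebraic numbers. The three $L$-values are independent linear forms, with algebraic coefficients, in the logarithms of five independent cyclotomic units. By Baker's theorem \cite[Theorem 2.1]{Ba} they are linearly independent over $\overline{\Q}$. So (\ref{moment}) proves the theorem.

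\emph{The Steinberg type.} Here $g=\sum a_nq^n$ runs over the newforms of level $p$. The root number $e_2$ of the product $L$-function depends only on $p$ modulo $13$. Hence
$$P(g)=\sum_{m,n}\frac{a_ma_n}{mn}\big(\chi(m)\chi'(n)+e_2\bar\chi(m)\bar\chi'(n)\big)V_0(mn/p),$$
where $V_0$ is a fixed smooth rapidly decreasing function with $V_0(0^+)=1$. Petersson's formula and Weil's bound give
$$\sum_gw_g\frac{a_ma_n}{mn}=\frac{\mathbf 1_{m=n}}m+O\big((m,n,p)^{1/2}(mnp)^\epsilon p^{-3/2}\big).$$
Summing over $m,n$ gives (\ref{moment}) with $e_1=0$.

\emph{The other types.} Let $\Pi$ be such a representation, with an invariant inner product. Choose a unit vector $v_1$ on which $\sm1x01$ acts by $\e(x/p)$, and put $v_n=\Pi\sm100nv_1$ for $p\nmid n$. Let
$$\mathcal J(x)=\langle\Pi\sm0x{-1}0v_1,v_1\rangle\quad(x\in\F_p^*),\qquad\mathcal J(0)=0 .$$

\begin{lemma}\label{bessel}
The sum $\sum_{m,n\in\F_p}\mathcal J(mn)\e((hm+ln)/p)$ is $O(p)$ for $(h,l)=(0,0)$, and $O(p^{1/2})$ for all other $(h,l)\in\F_p^2$.
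\end{lemma}
\begin{proof}
The Bessel function $\mathcal J$ is given by \cite{PS}
$$\mathcal J(x)=\pm\frac1p\sum_{t\in\mathbb E,\ Nt=x}\nu(t)\,\e(\Tr t/p).$$
Here $\mathbb E$ is $\F_p\times\F_p$ or $\F_{p^2}$, and $\nu$ is a character of $\mathbb E^*/\F_p^*$. It is non-trivial because $\Pi$ is not the Steinberg representation. Substituting $t=ms$ and summing over $m$ turns our sum into $\pm\sum\nu(s)$, taken over the $s\in\mathbb E^*$ with $lNs+\Tr s+h=0$.

Group the $s$ by their class modulo $\F_p^*$. If $h=l=0$, there are $p-1$ terms. If exactly one of $h,l$ is zero, every class but one occurs once, and the sum is $O(1)$. If $hl\ne0$, we obtain
$$\sum_{s\in\mathbb E^*/\F_p^*}\nu(s)\Big(\frac{(\Tr s)^2-4hlNs}p\Big).$$
This is a tame character sum on $\mathbb P^1$ with at most four ramification points, and it is ramified at the zeros of $N$. Weil's bound applies.
\end{proof}

By Frobenius reciprocity, the newforms $g$ of type $\Pi$ correspond to an orthogonal basis $F_g$ of the space of $\Pi$-valued cusp forms with $F|_2\gamma=\Pi(\gamma)F$ for $\gamma\in\mathrm{SL}_2(\Z)$. The vectors fixed by the diagonal subgroup form a line, spanned by $v=\sum_{n=1}^{p-1}v_n$. So we may normalize $\langle F_g(z),v\rangle=g(z/p)$. For $p\nmid n$, the coefficient of $\e(nz/p)$ in $F_g$ is then $a_nv_n$.

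The root number of $g$ is determined by the action of $\sm0{-1}10$ on $v$, so it is the same for all $g$ of type $\Pi$. The functional equation gives
$$L(g,\chi,1)=\sum_{p\nmid m}\frac{a_m}m\,r(m)\,e^{-2\pi m/13p},\qquad r=\chi+e_\chi\bar\chi .$$
Here the root number $e_\chi$ is independent of $g$ and lies in a fixed finite set of algebraic numbers. Define $r'$ from $\chi'$ in the same way.

The Poincar\'e series $\sum_\gamma(cz+d)^{-2}\e(m\gamma z/p)\Pi(\gamma)^{-1}v_m$, summed by Hecke's method, give Petersson's formula. For $p\nmid mn$ it reads
$$\sum_gw_g\frac{a_ma_n}{\sqrt{mn}}=\mathbf 1_{m=n}-2\pi\sum_{c\ge1}\frac{\mathcal K(m,n;c)}cJ_1\Big(\frac{4\pi\sqrt{mn}}{pc}\Big),$$
$$\mathcal K(m,n;c)=\sum_{d\in(\Z/c)^*}\langle\Pi(\gamma)^{-1}v_m,v_n\rangle\,\e\Big(\frac{ma+nd}{pc}\Big),\qquad\gamma=\sm abcd\in\mathrm{SL}_2(\Z).$$
If $p\nmid c$, we may choose $a\equiv d\equiv0\pmod p$, and we find
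$$\mathcal K(m,n;c)=\Kl(p^{-1}m,p^{-1}n;c)\,\mathcal J(mnc^{-2}).$$
If $p\mid c$, we may choose $p\mid b$. Then $p\,\mathcal K(m,n;c)$ is the part of $\Kl(m,n;pc)$ with $nd^2\equiv m\pmod p$. Detecting this condition with additive characters gives $|\mathcal K|\le\frac2p\max_h|\Kl(m,n+hc;pc)|$.

Since $rr'=\bar\chi'+(e_\chi+e_{\chi'})\chi_2+e_\chi e_{\chi'}\chi'$, the diagonal terms give the main term of (\ref{moment}). The remaining terms are $-4\pi^2p^{-1}\sum_cc^{-2}T_c$, where
$$T_c=\sum_{p\nmid mn}r(m)r'(n)\mathcal K(m,n;c)\,H_c\Big(\frac mp,\frac np\Big),\qquad H_c(x,y)=\frac{J_1(4\pi\sqrt{xy}/c)}{2\pi\sqrt{xy}/c}\,e^{-2\pi(x+y)/13}.$$
The derivatives of $H_c$ of order at most $2$ are $O(e^{-(x+y)/4})$, uniformly in $c$. By Weil's bound, $T_c\ll p^2c^{1/2+\epsilon}$ for $p\nmid c$, and $T_c\ll p^{3/2}c^{1/2+\epsilon}$ for $p\mid c$. So the $c$ with $p\mid c$ or $c>p^4$ contribute $O(p^{-1+\epsilon})$.

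Consider the other $c$. Partial summation gives
\begin{equation}\label{partial}
\sum_{m,n\ge1}\e(ms+nt)H_c\Big(\frac mp,\frac np\Big)\ll\min(p,\|s\|^{-1})\min(p,\|t\|^{-1}).
\end{equation}
The function $r(m)r'(n)\Kl(p^{-1}m,p^{-1}n;c)$ is a combination, with bounded coefficients, of $O(c)$ characters $\e(ms+nt)$ with $s,t\in\frac1{13c}\Z$. The trivial character does not occur. Indeed $r$ and $r'$ have mean zero, so it could occur only for $c=13$. There its coefficient vanishes by orthogonality, because $r$ and $r'$ involve different Dirichlet characters.

Expand $\mathcal J(mnc^{-2})$ in additive characters of $\F_p^2$. By Lemma \ref{bessel}, the non-trivial ones have coefficients $O(p^{-3/2})$. By (\ref{partial}) they contribute $O(c\,p^{1/2}\log^2p)$ to $T_c$, hence $O(p^{-1/2}\log^3p)$ in total. The trivial one has coefficient $O(1/p)$. Its contribution to $T_c$ is $O(c^2)$ by (\ref{partial}), and $O(p\,c^{1/2+\epsilon})$ by Weil's bound. Using the first estimate for $c\le p^{1/2}$ and the second otherwise, the total is $O(p^{-1/4+\epsilon})$. This proves (\ref{moment}).\qed

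\subsection{B: A Thue equation over $\Q(\sqrt{13})$}

This lemma is used only for part (III). It relies on the list, in \cite[Appendix A]{DF}, of all rational newforms over $k$ of levels $2^3(\sqrt{13})^2$ and $2^4(\sqrt{13})^2$. We keep the names of the primes used there.

\begin{lemma}\label{thue}
Let $x,y\in\OO_k$ be such that $S(x,y)$ is a unit and $x+y$ is prime to $3$. Then $(x:y)$ lies in the orbit of $(1:0)$, $(\tau-3:2)$ or $(-\tau-4:2)$ under the map $(x:y)\mapsto(y:y-x)$, which has order $3$.
\end{lemma}
\begin{proof}
The three points are solutions, since $S(\tau-3,2)=\varepsilon^3$ and the third is conjugate to the second. Given a solution, move $(x:y)$ to $\infty$ by $\mathrm{SL}_2(\OO_k)$ and divide by $S(x,y)$. This gives a monic cubic $h\in\OO_k[X]$ with splitting field $K$. The curve $E_{x,y}:Y^2=h(X)$ has discriminant $2^413^2$ times a unit, and
$$j=2^8\cdot13\,(x^2-xy+y^2)^3/S(x,y)^2 .$$
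It is modular, and its conductor exponent at $2$ is $2$, $3$ or $4$. So either it or its twist by $-1$ occurs in the list. Its traces at primes inert in $K/k$ are odd, and it is ordinary above $3$. Hence $a_{L_3^0},a_{L_3^1}\in\{\pm1\}$ and $a_{L_{23}^0}$ is odd.

The list has $46$ such forms. According to $(|a_{L_{17}^0}|,|a_{L_{17}^1}|,|a_{L_5}|)$ they fall into six sets. Each set is filled by the twists of one curve by products of $-1$, $\varepsilon$ and $\sqrt{13}$:
\begin{center}
\begin{tabular}{|l|c|l|c|}\hline
traces & forms & curve & $v_{\sqrt{13}}(\Delta)$\\\hline
$(3,3,6)$ & $8$ & $E_{1,0}$ & $4$\\
$(5,7,6)$, $(7,5,6)$ & $8+8$ & $E_{\tau-3,2}$ and its conjugate & $4$\\
$(3,7,2)$, $(7,3,2)$ & $8+8$ & $D_{1,1}$ and its conjugate & $2$\\
$(3,3,10)$ & $6$ & $Y^2=X^3+(2\tau-2)X^2+(\tau-3)X-1$ & $2$\\\hline
\end{tabular}
\end{center}
(The two remaining twists of the last curve have exponent $2$ at $2$.)

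None of these curves has a $13$-isogeny, since $X^2\pm X+3$ is irreducible modulo $13$. Their reduction at $\sqrt{13}$ is potentially good, so twists and isogenies preserve $v_{\sqrt{13}}(\Delta)$ modulo $6$. Hence $E_{x,y}$ belongs to one of the first two rows.

Each set in those rows contains a form with exponent $3$ at $2$. So inertia at $2$ is non-abelian, and it acts irreducibly on the $\ell$-torsion for every odd $\ell$. There are no $2$-isogenies either. Thus $E_{x,y}$ is a quadratic twist of the curve attached to one of the three points. Some element of $\mathrm{PGL}_2(k)$ therefore permutes the roots of $S$ and carries $(x:y)$ to that point. It commutes with $\sigma$, so it permutes the roots cyclically, and it is a power of the stated map.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} A. Baker, \emph{Transcendental number theory}, Cambridge University Press, 1975.

\bibitem{BD} M. Bennett and S. Dahmen, Klein forms and the generalized superelliptic equation, \emph{Ann. of Math.} 177 (2013).

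\bibitem{BDF} A. Best, S. Dahmen and N. Freitas, On the generalized Fermat equation $x^{13}+y^{13}=z^n$, arXiv:2510.12092.

\bibitem{BCDDF} N. Billerey, I. Chen, L. Demb\'el\'e, L. Dieulefait and N. Freitas, Some extensions of the modular method and Fermat equations of signature $(13,13,n)$, arXiv:1802.04330; see also arXiv:2510.13773.

\bibitem{BCDF} N. Billerey, I. Chen, L. Dieulefait and N. Freitas, A multi-Frey approach to Fermat equations of signature $(r,r,p)$, \emph{Trans. Amer. Math. Soc.} 371 (2019).

\bibitem{DM} H. Darmon and L. Merel, Winding quotients and some variants of Fermat's Last Theorem, \emph{J. reine angew. Math.} 490 (1997).

\bibitem{DF} L. Dieulefait and N. Freitas, Fermat-type equations of signature $(13,13,p)$ via Hilbert cuspforms, arXiv:1112.4521.

\bibitem{DF5} L. Dieulefait and N. Freitas, The Fermat-type equations $x^5+y^5=2z^p$ or $3z^p$ solved through $\Q$-curves, \emph{Math. Comp.} 83 (2014).

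\bibitem{Du} W. Duke, The critical order of vanishing of automorphic $L$-functions with large level, \emph{Invent. Math.} 119 (1995).

\bibitem{El} J. Ellenberg, Galois representations attached to $\Q$-curves and the generalized Fermat equation $A^4+B^2=C^p$, \emph{Amer. J. Math.} 126 (2004).

\bibitem{F1} N. Freitas, Recipes to Fermat-type equations of the form $x^r+y^r=Cz^p$, \emph{Math. Z.} 279 (2015).

\bibitem{F2} N. Freitas, On Fermat-type equations of signature $(r,r,p)$, arXiv:2609.32509.

\bibitem{FKS} N. Freitas, A. Kraus and S. Siksek, Class field theory, Diophantine analysis and the asymptotic Fermat's Last Theorem, \emph{Adv. Math.} 363 (2020).

\bibitem{FN} N. Freitas and F. Najman, Two results on $x^r+y^r=dz^p$, arXiv:2207.05585.

\bibitem{FS1} N. Freitas and S. Siksek, The asymptotic Fermat's Last Theorem for five-sixths of real quadratic fields, \emph{Compos. Math.} 151 (2015).

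\bibitem{FS2} N. Freitas and S. Siksek, Criteria for irreducibility of mod $p$ representations of Frey curves, \emph{J. Th\'eor. Nombres Bordeaux} 27 (2015).

\bibitem{Hu} Y. Hu, The Petersson/Kuznetsov trace formula with prescribed local ramifications, \emph{Amer. J. Math.} 146 (2024).

\bibitem{KMO} Y. Kara, D. Mocanu and E. \"Ozman, Non-trivial integer solutions of $x^r+y^r=Dz^p$, arXiv:2404.07319.

\bibitem{Ka} K. Kato, $p$-adic Hodge theory and values of zeta functions of modular forms, \emph{Ast\'erisque} 295 (2004).

\bibitem{Ma} B. Mazur, Rational isogenies of prime degree, \emph{Invent. Math.} 44 (1978).

\bibitem{PS} I. Piatetski-Shapiro, \emph{Complex representations of $\mathrm{GL}(2,K)$ for finite fields $K$}, Contemp. Math. 16, 1983.

\bibitem{ST} J.-P. Serre and J. Tate, Good reduction of abelian varieties, \emph{Ann. of Math.} 88 (1968).

\bibitem{Sh} G. Shimura, On the periods of modular forms, \emph{Math. Ann.} 229 (1977).

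\bibitem{Y} S. Yoshikawa, Modularity of elliptic curves over abelian totally real fields unramified at 3, 5, and 7, \emph{J. Th\'eor. Nombres Bordeaux} 30 (2018).

\end{thebibliography}

\end{document}
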